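\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\def\R{{\mathbb R}}
\def\HH{{\mathcal H}}
\numberwithin{equation}{section}
\begin{document}

\noindent
{\Large\bf Heat kernels of minimal submanifolds: large time asymptotics, Green functions and density at infinity}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.} By means of weighted $L^2$-estimates and elliptic regularity, we show that $(4\pi t)^{m/2}p_t(x,y)$ converges as $t\to\infty$ for the heat kernel of every complete $m$-dimensional minimal submanifold of Euclidean space or of a Cartan--Hadamard manifold. The limit is the reproducing kernel of the harmonic functions with finite mean square at infinity. Nothing is assumed about codimension, properness, volume growth or tangent cones. We deduce a local limit theorem which is uniform in $y$, and the asymptotics of the Green function. If the density at infinity $\Theta$ is finite, the limit on the diagonal lies in $[1/\Theta,1]$, and it is identically $1/\Theta$ exactly when all bounded harmonic functions are constant. For ambient curvature at most $-1$ we prove a corresponding result with the normalization $t^{3/2}e^{(m-1)^2t/4}$. We finally compute the limit for minimal surfaces, area minimizing boundaries and affine algebraic manifolds.}

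\section{Introduction}
Let $M$ be a complete, connected, $m$-dimensional immersed minimal submanifold of $\R^N$, or more generally of a Cartan--Hadamard manifold, with volume measure $\mu$. We study the heat kernel $p_t(x,y)$ associated with the closure of the form
\begin{equation}\label{form}
\mathcal E(u,v):=\int_M\nabla u\cdot\nabla v\,d\mu,\qquad u,v\in C_0^\infty(M),
\end{equation}
and ask for the existence and the value of
\begin{equation}\label{limit}
\lim_{t\to\infty}(4\pi t)^{m/2}p_t(x,y).
\end{equation}
Write $D_R$ for the part of $M$ in the ambient ball of radius $R$ about a fixed point, $\omega_m$ for the volume of the unit ball of $\R^m$, and
\begin{equation}\label{theta}
\Theta:=\limsup_{R\to\infty}\frac{\mu(D_R)}{\omega_mR^m}
\end{equation}
for the density at infinity, which may be infinite.

On manifolds with nonnegative Ricci curvature and Euclidean volume growth, Li \cite{Li} proved that \eqref{limit} exists and is the reciprocal of the asymptotic volume ratio. The corresponding asymptotics of the Green function are in \cite{CM1}. Large time limits of heat kernels are delicate in general. The analogue of Li's formula fails without Euclidean volume growth \cite{Xu}. Davies' conjecture \cite{D} that $p_t(x,y)/p_t(o,o)$ always converges has a counterexample on graphs \cite{Ko} (see \cite{P} for a survey).

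For minimal submanifolds, the comparison theorems of Cheng, Li and Yau \cite{CLY} and Markvorsen \cite{Ma} show that the expression in \eqref{limit} is at most $1$. A counterpart of Li's theorem was sought by Gimeno \cite{Gi}, who obtained a large time lower bound on the diagonal under a volume growth assumption. Finer information is available when the geometry at infinity is prescribed, see \cite{GS} for two-sided bounds on manifolds with ends and \cite{Sh} for expansions on asymptotically conic manifolds. To our knowledge the existence of \eqref{limit} was open, even for $\Theta<\infty$. The difficulty is that the scale invariant Harnack and Poincar\'e inequalities can fail on $M$, and that its tangent cones at infinity can be singular and carry multiplicity.

Our first goal is to settle this problem for all complete minimal submanifolds. Let $\HH$ be the space of harmonic functions $h$ with $\int_{D_R}h^2d\mu=O(R^m)$. We show that
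\[
\|h\|_\HH^2:=\lim_{R\to\infty}\frac1{\omega_mR^m}\int_{D_R}h^2\,d\mu
\]
exists and is a Hilbert norm, and that {\it the limit \eqref{limit} always exists and equals the reproducing kernel $K(x,y)$ of $\HH$} (Theorem \ref{main}). The same kernel governs the off-diagonal behavior of $p_t$ and the Green function (Theorem \ref{uniform} and Corollary \ref{green}).

The proof rests on a general limit theorem (Theorem \ref{general}), whose only geometric input besides completeness is an uncertainty inequality. Such an inequality makes a Gaussian weighted $L^2$-norm of solutions monotone. This mechanism is familiar from the use of similarity variables to obtain decay rates \cite{EK}, \cite{KZ}, and from the integrated maximum principle \cite[Chapter 12]{Gr}. We identify the limit of the monotone quantity by duality, and never pass to a blow-down of $M$.

Our second goal is to treat ambient curvature at most $-1$. We show that $t^{3/2}e^{(m-1)^2t/4}p_t(x,y)$ then converges, again to a reproducing kernel (Theorem \ref{hyp}). The exponent $3/2$ is known for symmetric spaces of rank one \cite{Bo} and for universal covers of compact negatively curved manifolds \cite{LL}. No group action is available in our situation.

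As an application we obtain, for $\Theta<\infty$, an explicit formula for $K$, the sharp bound $K(x,x)\ge1/\Theta$, and the ratio limit conjectured by Davies (Theorem \ref{finite}). In particular, Li's formula holds on such a submanifold if and only if it has no nonconstant bounded harmonic functions.

Section \ref{S2} contains the general limit theorem under Hypotheses (H1) and (H2). Sections \ref{S3} and \ref{S4} treat minimal submanifolds in nonpositive and in negative curvature. The applications are collected in Section \ref{S5}, and a standard lemma is proved in the Appendix.

\section{Weighted estimates and a general limit theorem}\label{S2}
Let $M$ be a Riemannian manifold without boundary, with volume measure $\mu$, Laplacian $\Delta\le0$ and minimal heat kernel $p_t$. We fix $o\in M$ and denote by $B_R$ the geodesic ball of radius $R$ about $o$. We write $\langle f,f'\rangle:=\int ff'd\mu$ and $P_tf(x):=\langle p_t(x,\cdot),f\rangle$ whenever the integrand is nonnegative or integrable. For real $n>0$ let $\omega_n:=\pi^{n/2}/\Gamma(1+n/2)$. The letter $C$ stands for constants that may change from line to line.

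In this section we assume:
\begin{itemize}
\item[(H1)] $M$ is complete and connected, and $r:M\to[0,\infty)$ is $1$-Lipschitz.
\item[(H2)] There are $\lambda\ge0$ and $n>0$ such that for all $a>0$ and $v\in C_0^\infty(M)$
\[
\int\big(|\nabla v|^2-\lambda v^2+a^2r^2v^2\big)\,d\mu\ \ge\ na\int v^2\,d\mu .
\]
\end{itemize}
Put $L:=\Delta+\lambda$, $T_t:=e^{\lambda t}P_t$ and $q_t:=e^{\lambda t}p_t$. Letting $a\to0$ in (H2), we see that the generator $L$ of $(T_t)$ is nonpositive on $L^2(\mu)$. Hence $\|LT_t\|_{L^2\to L^2}\le1/t$.

Recall that $P_t$ is the increasing limit of the Dirichlet semigroups $P^\Omega_t$ of smooth, relatively compact domains $\Omega\uparrow M$. By the maximum principle on $\Omega$, every smooth $u\ge0$ on $(0,\infty)\times M$ with $\partial_tu\ge Lu$ satisfies
\begin{equation}\label{super}
T_tu_s\le u_{s+t},\qquad s,t>0.
\end{equation}

We shall work with the Gaussian weights and mutually dual norms
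\[
g_t:=(4\pi t)^{-n/2}e^{-r^2/4t},\qquad [f]_t:=\Big(\int f^2g_t\,d\mu\Big)^{1/2},\qquad [f]^*_t:=\Big(\int \frac{f^2}{g_t}\,d\mu\Big)^{1/2}.
\]
For $0<s\le t$ we have $g_s\le(t/s)^{n/2}g_t$, and therefore
\begin{equation}\label{compare}
[f]_s\le(t/s)^{n/4}[f]_t,\qquad [f]^*_t\le(t/s)^{n/4}[f]^*_s .
\end{equation}
Part (i) of the first lemma is the usual integrated maximum principle.

\begin{lemma}\label{weighted}
Let $s,t>0$ and let $f$ be measurable. The following inequalities hold whenever the right hand side is finite:
\begin{itemize}
\item[(i)] $\int(T_tf)^2e^{r^2/(s+2t)}d\mu\le\int f^2e^{r^2/s}d\mu$,
\item[(ii)] $[T_tf]^*_{s+t}\le[f]^*_s$,
\item[(iii)] $[T_tf]_s\le[f]_{s+t}$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $|T_tf|\le T_t|f|$, we may assume $f\ge0$. In (i) and (ii) we have $f\in L^2(\mu)$. Let $u:=e^{\lambda t}P_t^\Omega f$, let $\xi$ be one of the two functions chosen below, and put $v:=ue^{\xi/2}\in H^1_0(\Omega)$. From $\nabla u\cdot\nabla(ue^\xi)=|\nabla v|^2-\frac14|\nabla\xi|^2v^2$ we get
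\begin{equation}\label{energy}
\frac d{dt}\int_\Omega u^2e^\xi d\mu=-2\int_\Omega\big(|\nabla v|^2-\lambda v^2\big)d\mu+\int_\Omega\Big(\partial_t\xi+\frac12|\nabla\xi|^2\Big)v^2d\mu .
\end{equation}
Note that (H2) extends to $H_0^1(\Omega)$ by density.

For $\xi=r^2/(s+2t)$ we have $\partial_t\xi+\frac12|\nabla\xi|^2\le0$, so \eqref{energy} is nonpositive. For $\xi=-\log g_{s+t}$ and $a=\frac1{4(s+t)}$ we have
\[
\partial_t\xi+\frac12|\nabla\xi|^2\le\frac n{2(s+t)}-\frac{r^2}{8(s+t)^2}=2(na-a^2r^2),
\]
so \eqref{energy} is nonpositive by (H2). Integrating in time and letting $\Omega\uparrow M$ gives (i) and (ii).

For $\varphi\ge0$, (ii) yields $\langle T_tf,\varphi\rangle=\langle f,T_t\varphi\rangle\le[f]_{s+t}[\varphi]_s^*$. This proves (iii).
\end{proof}

\begin{lemma}\label{decay}
For every $\varphi\in C_0^\infty(M)$ we have $\lim_{t\to\infty}[T_tL\varphi]^*_t=0$.
\end{lemma}
\begin{proof}
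Let $f\in C_0^\infty(M)$ and $t\ge8$, so that $3t+4\le7t/2$. By Lemma \ref{weighted}(i), and then (ii) with $s=1$,
\[
\int(T_tf)^2e^{2r^2/7t}d\mu\le\int(T_{t/2}f)^2e^{r^2/(2t+4)}d\mu\le Ct^{-n/2}.
\]
The second inequality with $f=\varphi$ implies
\[
\|T_tL\varphi\|_{L^2}\le\frac2t\|T_{t/2}\varphi\|_{L^2}\le Ct^{-1-n/4}.
\]
Now take $f=L\varphi$. By H\"older's inequality,
\[
\int(T_tf)^2e^{r^2/4t}d\mu\le\Big(\int(T_tf)^2e^{2r^2/7t}d\mu\Big)^{7/8}\Big(\int(T_tf)^2d\mu\Big)^{1/8}\le Ct^{-n/2-1/4}.\qedhere
\]
\end{proof}

The next lemma combines local regularity with a known uniqueness theorem. Its proof is postponed to Section \ref{App}.

\begin{lemma}\label{standard}
\begin{itemize}
\item[(i)] The function $x\mapsto[q_1(x,\cdot)]_2^*$ is locally bounded, and $T_1f$ is continuous whenever $[f]_2<\infty$.
\item[(ii)] If $\varphi\in C^\infty(M)$ and $[\varphi]_t+[L\varphi]_t<\infty$ for all $t>0$, then
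\[
T_t\varphi=\varphi+\int_0^tT_\tau L\varphi\,d\tau\quad\mu\text{-a.e.},\qquad t>0.
\]
\end{itemize}
\end{lemma}

We now define
\[
\HH:=\Big\{h\in C^\infty(M)\ \Big|\ Lh=0,\ \int_{\{r<R\}}h^2d\mu=O(R^n)\text{ as }R\to\infty\Big\}.
\]

\begin{prop}\label{hilbert}
A smooth solution of $Lh=0$ belongs to $\HH$ if and only if $[h]_t$ stays bounded as $t\to\infty$. In this case $T_th=h$ for all $t>0$, the function $t\mapsto[h]_t$ is nondecreasing, and
\begin{equation}\label{norm}
\|h\|_\HH^2:=\lim_{t\to\infty}[h]_t^2=\lim_{R\to\infty}\frac1{\omega_nR^n}\int_{\{r<R\}}h^2d\mu .
\end{equation}
With $(h,k)_\HH:=\lim_{t\to\infty}\int hk\,g_t\,d\mu$, the space $\HH$ is a Hilbert space on which point evaluations are continuous.
\end{prop}
\begin{proof}
Let $I(R):=\int_{\{r<R\}}h^2d\mu$. The first assertion follows from $I(R)\le CR^n[h]_{R^2}^2$ and
\[
[h]_t^2=(4\pi t)^{-n/2}\int_0^\infty\frac R{2t}e^{-R^2/4t}I(R)\,dR .
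\]
Let $h\in\HH$. By Lemma \ref{standard}(ii), $T_th=h$ a.e. By Lemma \ref{standard}(i) this holds everywhere for $t=1$. It then holds everywhere for all $t$, since $T_th=T_tT_{j-t}h=T_jh=h$ for any integer $j>t$. Monotonicity follows from Lemma \ref{weighted}(iii). The second equality in \eqref{norm} is Karamata's Tauberian theorem \cite[XIII.5]{F}, applied to $\sigma\mapsto I(\sqrt\sigma)$. The limit defining $(\cdot,\cdot)_\HH$ exists by polarization.

Finally, $|h(x)|=|T_1h(x)|\le[q_1(x,\cdot)]_2^*\|h\|_\HH$. Thus a Cauchy sequence $(h_j)$ in $\HH$ converges locally uniformly to a solution $h$. Fatou's lemma gives $[h-h_j]_t\le\liminf_i\|h_i-h_j\|_\HH$ for all $t$, so $h_j\to h$ in $\HH$.
\end{proof}

Let $K$ be the reproducing kernel of $\HH$. That is, $K_x=K(x,\cdot)\in\HH$ and $(K_x,h)_\HH=h(x)$ for all $h\in\HH$.

\begin{thm}\label{general}
Assume (H1) and (H2). Then for every $x\in M$
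\begin{equation}\label{L2}
\lim_{t\to\infty}\Big[\frac{q_{t+1}(x,\cdot)}{g_{t+2}}-K_x\Big]_{t+2}=0,
\end{equation}
and, locally uniformly on $M\times M$ together with all derivatives,
\begin{equation}\label{pointwise}
\lim_{t\to\infty}(4\pi t)^{n/2}e^{\lambda t}p_t(x,y)=K(x,y).
\end{equation}
\end{thm}
\begin{proof}
Fix $x$ and put
\[
f:=q_1(x,\cdot),\qquad w_t=w_t^x:=\frac{T_tf}{g_{t+2}},\qquad A(t):=[w_t]_{t+2}^2=\big([T_tf]^*_{t+2}\big)^2 .
\]
By Lemmas \ref{standard}(i) and \ref{weighted}(ii), $A$ is finite and nonincreasing. Let $A_\infty$ be its limit.

We first construct an element of $\HH$. For $0\le\sigma\le t$ let $h_{t,\sigma}:=T_{t-\sigma}w_t$. By Lemma \ref{weighted}(iii),
\begin{equation}\label{hbound}
[h_{t,\sigma}]^2_{\sigma+2}\le A(t).
\end{equation}
Choose $t_j\to\infty$ such that $h_{t_j,0}$ converges weakly in $L^2(g_2\mu)$ to some $h$. Let $\varphi\in C_0^\infty(M)$ and $\sigma\ge0$. By \eqref{compare} and Lemma \ref{decay},
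\begin{equation}\label{small}
|\langle w_t,T_{t-\tau}L\varphi\rangle|\le A(0)^{1/2}\Big(\frac{t+2}{t-\tau}\Big)^{n/4}[T_{t-\tau}L\varphi]^*_{t-\tau}\longrightarrow0
\end{equation}
as $t\to\infty$, uniformly in $\tau\in[0,\sigma]$. Taking $\tau=0$ gives $\langle h,L\varphi\rangle=0$. By elliptic regularity, $h$ has a smooth version with $Lh=0$. Moreover, \eqref{small} shows that
\[
\langle h_{t,0}-h_{t,\sigma},\varphi\rangle=\int_0^\sigma\langle w_t,T_{t-\tau}L\varphi\rangle\,d\tau\longrightarrow0 .
\]
So for each $\sigma$, the functions $h_{t_j,\sigma}$ converge as distributions to the same limit $h$. By \eqref{hbound},
\[
[h]_{\sigma+2}^2\le A_\infty\qquad\text{for all }\sigma\ge0.
\]
In particular $h\in\HH$.

Next we identify $h$. By Proposition \ref{hilbert}, every $k\in\HH$ satisfies
\begin{equation}\label{repro}
\int w_tk\,g_{t+2}\,d\mu=\langle T_tf,k\rangle=\langle f,k\rangle=k(x).
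\end{equation}
Since $[f]_2^*<\infty$, weak convergence gives
\[
\langle f,h\rangle=\lim_j\langle f,T_{t_j}w_{t_j}\rangle=\lim_jA(t_j)=A_\infty .
\]
Using \eqref{repro} with $k=h$, we conclude that
\[
[w_t-h]_{t+2}^2=A(t)-2A_\infty+[h]_{t+2}^2\le A(t)-A_\infty\longrightarrow0 .
\]
We may therefore let $t\to\infty$ in \eqref{repro} and obtain $(h,k)_\HH=k(x)$ for all $k\in\HH$. Thus $h=K_x$, and \eqref{L2} is proved.

For \eqref{pointwise} we use the identity $g_s^2=(8\pi s)^{-n/2}g_{s/2}$. With $s=t+2$, the semigroup property yields
\begin{equation}\label{square}
(8\pi s)^{n/2}q_{2t+2}(x,y)=\int w_t^xw_t^y\,g_{s/2}\,d\mu .
\end{equation}
By \eqref{L2} and \eqref{compare} we have $[w_t^x-K_x]_{s/2}\to0$, and likewise for $y$. Hence the right hand side of \eqref{square} converges to $(K_x,K_y)_\HH=K(x,y)$. This proves \eqref{pointwise} at every point.

By \eqref{square} and Lemma \ref{standard}(i), $t^{n/2}q_t$ is locally bounded on $M\times M$, uniformly in $t\ge3$. Interior parabolic estimates now give convergence in $C^\infty_{loc}$.
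\end{proof}

\begin{cor}\label{dich}
\begin{itemize}
\item[(i)] If $\HH\ne\{0\}$, then $K>0$ on $M\times M$, and
\[
\lim_{t\to\infty}\frac{p_t(x,y)}{p_t(o,o)}=\frac{K(x,y)}{K(o,o)}.
\]
\item[(ii)] The space $\HH$ and its norm do not change if $r$ is replaced by another function satisfying (H1) and (H2) with the same $\lambda$ and $n$.
\end{itemize}
\end{cor}
\begin{proof}
(i) By \eqref{pointwise}, each $K_x$ is a nonnegative solution of $Lh=0$, so it is zero or strictly positive. If $\HH\neq\{0\}$, then $K_z>0$ for some $z$. Hence $K_x(z)>0$, and so $K_x>0$, for every $x$.

(ii) The left hand side of \eqref{pointwise} does not involve $r$, and a Hilbert space of functions is determined by its reproducing kernel.
\end{proof}

\section{Minimal submanifolds of Cartan--Hadamard manifolds}\label{S3}
In Sections \ref{S3}--\ref{S5} we assume:
\begin{itemize}
\item[(H3)] $M$ is complete, connected and of dimension $m\ge2$, and $\iota:M\to Y$ is a minimal isometric immersion into a complete, simply connected manifold $Y$ of nonpositive sectional curvature.
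\end{itemize}
Put $d(x,y):=\operatorname{dist}_Y(\iota(x),\iota(y))$, $D_R:=\{d(o,\cdot)<R\}$ and
\[
\Phi_t(x,y):=(4\pi t)^{-m/2}e^{-d(x,y)^2/4t}.
\]
For each $x\in M$ the function $d(x,\cdot)$ is $1$-Lipschitz and has a smooth square. By minimality and the Hessian comparison theorem,
\begin{equation}\label{lap}
\Delta\,d(x,\cdot)^2\ge2m .
\end{equation}
It follows that $(\partial_t-\Delta)\Phi_t(x,\cdot)\ge0$. Using \eqref{super} with $\lambda=0$ and then letting $s\to0$, we recover the comparison theorem of \cite{CLY}, \cite{Ma}:
\begin{equation}\label{cly}
P_t\Phi_s(x,\cdot)\le\Phi_{s+t}(x,\cdot),\qquad p_t\le\Phi_t .
\end{equation}
The next lemma is proved like the classical uncertainty principle (cf.\ \cite{Kr} for $M=Y$).

\begin{lemma}\label{up}
(H1) and (H2) hold with $r=d(o,\cdot)$, $\lambda=0$ and $n=m$.
\end{lemma}
\begin{proof}
By \eqref{lap} and integration by parts,
\[
ma\int v^2d\mu\le-a\int v\,\nabla v\cdot\nabla r^2\,d\mu\le2a\int r|v||\nabla v|\,d\mu\le\int\big(|\nabla v|^2+a^2r^2v^2\big)d\mu .\qedhere
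\]
\end{proof}

\begin{thm}\label{main}
Assume (H3). The harmonic functions with $\int_{D_R}h^2d\mu=O(R^m)$ form a Hilbert space $\HH$ under the norm
\[
\|h\|_\HH^2=\lim_{R\to\infty}\frac1{\omega_mR^m}\int_{D_R}h^2d\mu .
\]
This space has a reproducing kernel $K$ with $0\le K\le1$, and
\[
\lim_{t\to\infty}(4\pi t)^{m/2}p_t(x,y)=K(x,y)
\]
locally uniformly on $M\times M$ together with all derivatives.
\end{thm}
\begin{proof}
Combine Lemma \ref{up}, Proposition \ref{hilbert} and Theorem \ref{general}. The bounds on $K$ follow from \eqref{cly}.
\end{proof}

Neither $\HH$ nor its norm depends on $o$. Applying Proposition \ref{hilbert} with base point $y$, and using $K\le1$, we obtain
\begin{equation}\label{mean}
\int h^2\,\Phi_t(y,\cdot)\,d\mu\le\|h\|_\HH^2,\qquad|h(y)|\le\|h\|_\HH
\end{equation}
for all $h\in\HH$, $y\in M$ and $t>0$.

\begin{thm}\label{uniform}
Assume (H3). Then for every $x\in M$
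\[
\lim_{t\to\infty}\ \sup_{y\in M}\Big|(4\pi t)^{m/2}p_t(x,y)-K(x,y)\,e^{-d(x,y)^2/4t}\Big|=0 .
\]
\end{thm}
\begin{proof}
Take $o=x$, so that $g_t=\Phi_t(x,\cdot)$. In this proof $C$ depends only on $m$. Fix $\varepsilon\in(0,\frac12)$ and let $t>1/\varepsilon$. Put
\[
\sigma:=(1-\varepsilon)t+1,\qquad E_t:=p_{(1-\varepsilon)t}(x,\cdot)-K_xg_\sigma .
\]
Then $p_t(x,\cdot)=P_{\varepsilon t}E_t+P_{\varepsilon t}(K_xg_\sigma)$.

By \eqref{L2} and $g_\sigma\le(4\pi\sigma)^{-m/2}$, we have $\|E_t\|_{L^2}=o(t^{-m/4})$. Together with \eqref{cly} this gives
\[
\sup_y|P_{\varepsilon t}E_t(y)|\le\sup_yp_{2\varepsilon t}(y,y)^{1/2}\,\|E_t\|_{L^2}=o(t^{-m/2}).
\]

For the second term we use $P_{\varepsilon t}K_x=K_x$ and the elementary bounds
\[
|g_\sigma(z)-g_\sigma(y)|\le Ct^{-(m+1)/2}d(y,z),\qquad d^2\,\Phi_s\le Cs\,\Phi_{2s}.
\]
By the Cauchy--Schwarz inequality, \eqref{cly} and \eqref{mean},
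\begin{align*}
\big|P_{\varepsilon t}(K_xg_\sigma)(y)-K_x(y)g_\sigma(y)\big|
&\le Ct^{-(m+1)/2}\int p_{\varepsilon t}(y,\cdot)\,K_x\,d(y,\cdot)\,d\mu\\
&\le Ct^{-(m+1)/2}\Big(\varepsilon t\int K_x^2\,\Phi_{2\varepsilon t}(y,\cdot)\,d\mu\Big)^{1/2}\\
&\le C\sqrt\varepsilon\,t^{-m/2}.
\end{align*}
Finally $|g_\sigma-g_t|\le C\varepsilon t^{-m/2}$, because $0\le t-\sigma\le\varepsilon t$. So the upper limit of the supremum in the statement is at most $C\sqrt\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\begin{cor}\label{green}
Let $m\ge3$ and $G(x,y):=\int_0^\infty p_t(x,y)\,dt$. For every $x\in M$,
\[
m(m-2)\,\omega_m\,d(x,y)^{m-2}\,G(x,y)-K(x,y)\longrightarrow0\qquad\text{as }d(x,y)\to\infty .
\]
\end{cor}
\begin{proof}
Let $\eta(t)$ be the supremum in Theorem \ref{uniform} and let $R=d(x,y)$. We have $\int_0^\infty\Phi_t(x,y)\,dt=R^{2-m}/(m(m-2)\omega_m)$. Both $p_t$ and $K\Phi_t$ lie between $0$ and $\Phi_t$. The substitution $t=R^2s$ therefore gives
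\[
R^{m-2}\int_0^\infty|p_t-K\Phi_t|(x,y)\,dt\le\int_0^\infty(4\pi s)^{-m/2}\min\big\{\eta(R^2s),e^{-1/4s}\big\}\,ds .
\]
This tends to zero by dominated convergence.
\end{proof}

\begin{remark}
The space $\HH$ may be trivial, as it is for the helicoid (see Corollary \ref{examples}). Theorem \ref{uniform} then says that $\sup_yp_t(x,y)=o(t^{-m/2})$, and it does not determine the true order of decay.
\end{remark}

\section{Negatively curved ambient spaces}\label{S4}
In this section we assume in addition:
\begin{itemize}
\item[(H4)] The sectional curvature of $Y$ is at most $-1$.
\end{itemize}
We apply Section \ref{S2} with a different choice of data. Let $\varrho:=d(o,\cdot)$, $\kappa:=(m-1)/2$ and
\begin{equation}\label{data}
r:=4+\log\cosh\varrho,\qquad\lambda:=\kappa^2,\qquad n:=3 .
\end{equation}
Then $r$ is smooth, $|\nabla r|\le1$, and $r-\varrho$ is bounded. Hessian comparison and minimality give $\Delta\cosh\varrho\ge m\cosh\varrho$, that is
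\begin{equation}\label{lapr}
\Delta r\ge m-|\nabla r|^2 .
\end{equation}
Equality holds if $Y$ is the hyperbolic space $\mathbb H^N$. We verify (H2) with positive supersolutions, as is customary for Hardy type inequalities (see e.g.\ \cite{BGG}). For $a\ge0$ let
\[
\psi_a:=r\exp\big(-\kappa r-ar^2/2\big).
\]

\begin{lemma}\label{hypup}
We have $-L\psi_a\ge(3a-a^2r^2)\psi_a$ for all $a\ge0$, and (H2) holds for the data \eqref{data}. If $Y=\mathbb H^N$, then also $-L\psi_0\le C(1-|\nabla r|^2)\psi_0$.
\end{lemma}
\begin{proof}
We have $\nabla\psi_a=-F(r)\psi_a\nabla r$, where $F(r)=\kappa-1/r+ar$. Since $r\ge4$ and $\kappa\ge\frac12$, both $F$ and $F-F'=\kappa-r^{-1}-r^{-2}+a(r-1)$ are positive. By \eqref{lapr},
\begin{align*}
-\frac{\Delta\psi_a}{\psi_a}&=F\Delta r+(F'-F^2)|\nabla r|^2\\
&\ge\big(F'+2\kappa F-F^2\big)+(1-|\nabla r|^2)\big(F-F'+F^2\big),
\end{align*}
with equality if $Y=\mathbb H^N$. The first bracket equals $\kappa^2+3a-a^2r^2$, and the remaining term is nonnegative. For $a=0$ the function $F-F'+F^2$ is bounded. This proves both pointwise inequalities.

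Now (H2) follows from the identity
\[
\int\Big(|\nabla v|^2+\frac{\Delta\psi_a}{\psi_a}v^2\Big)d\mu=\int\psi_a^2\,|\nabla(v/\psi_a)|^2d\mu\ge0 .\qedhere
\]
\end{proof}

\begin{thm}\label{hyp}
Assume (H3) and (H4). The solutions of $\Delta h+\frac{(m-1)^2}4h=0$ with $\int_{D_R}h^2d\mu=O(R^3)$ form a Hilbert space with squared norm
\[
\lim_{R\to\infty}\frac3{4\pi R^3}\int_{D_R}h^2d\mu .
\]
This space has a reproducing kernel $\widetilde K$, and
\[
\lim_{t\to\infty}(4\pi t)^{3/2}e^{(m-1)^2t/4}p_t(x,y)=\widetilde K(x,y)
\]
locally uniformly on $M\times M$ together with all derivatives.
\end{thm}
\begin{proof}
Apply Lemma \ref{hypup}, Proposition \ref{hilbert} and Theorem \ref{general}. Since $r-\varrho$ is bounded, the set $\{r<R\}$ may be replaced by $D_R$ in \eqref{norm}.
\end{proof}

The following criterion shows that this normalization gives the true order of decay under a mild condition at infinity.

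\begin{prop}\label{hyppos}
Let $Y=\mathbb H^N$ and let $\iota$ be proper. Suppose that
\begin{equation}\label{dini}
\mu(D_R)=O(e^{(m-1)R}),\qquad\int_M\varrho\,(1-|\nabla\varrho|^2)\,e^{-(m-1)\varrho}\,d\mu<\infty .
\end{equation}
Then $\widetilde K>0$ on $M\times M$.
\end{prop}
\begin{proof}
Write $\psi:=\psi_0$. By the monotonicity formula \cite{A}, $\mu(D_R)$ is at least the volume of a ball of radius $R$ in $\mathbb H^m$. Together with \eqref{dini}, this shows that for a large fixed $\ell$ the volume of $D_{R+\ell}\setminus D_R$ is comparable to $e^{(m-1)R}$. Hence $\int_{D_R}\psi^2d\mu$ is comparable to $R^3$ for large $R$. So $[\psi]_s$ is bounded above and away from zero as $s\to\infty$.

By Lemma \ref{hypup}, $-L\psi=U\psi$ with $0\le U\le C(1-|\nabla\varrho|^2+e^{-2\varrho})$ a.e. Since $\int_0^\infty g_\tau\,d\tau=1/(4\pi r)$, condition \eqref{dini} gives
\begin{equation}\label{Ufinite}
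\int_0^\infty\!\!\int U\psi^2g_\tau\,d\mu\,d\tau=\frac1{4\pi}\int U\,r\,e^{-(m-1)r}d\mu<\infty .
\end{equation}
By Lemma \ref{standard}(ii), $T_t\psi=\psi-\int_0^tT_\tau(U\psi)\,d\tau$. As $t\to\infty$ this decreases to a function $h$ with $0\le h\le\psi$ and $T_\tau h=h$ for all $\tau$. Thus $h$ is a solution of $Lh=0$ and lies in the Hilbert space of Theorem \ref{hyp}.

It remains to see that $h\ne0$. The function $\psi g_t=(4\pi t)^{-3/2}\psi_{1/(2t)}$ satisfies $(\partial_t-L)(\psi g_t)\ge0$ by Lemma \ref{hypup}. Using \eqref{super}, we find
\[
[\psi]_s^2-\langle h,\psi g_s\rangle=\int_0^\infty\langle U\psi,T_\tau(\psi g_s)\rangle\,d\tau\le\int_s^\infty\!\!\int U\psi^2g_\tau\,d\mu\,d\tau .
\]
By \eqref{Ufinite} the right hand side tends to zero as $s\to\infty$. Hence $h\neq0$, and Corollary \ref{dich}(i) applies.
\end{proof}

\begin{remark}
Suppose that the closure of $M$ in the closed Poincar\'e ball is a compact $C^{1,\alpha}$-submanifold with boundary which meets the sphere at infinity orthogonally. Then $1-|\nabla\varrho|^2=O(e^{-2\alpha\varrho})$, and \eqref{dini} holds.
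\end{remark}

\section{Applications to submanifolds of finite density}\label{S5}
We return to the setting of Section \ref{S3}. Thus only (H3) is assumed, and $\HH$ and $K$ are those of Theorem \ref{main}. The density $\Theta$ in \eqref{theta} is finite if and only if $1\in\HH$. In that case the upper limit in \eqref{theta} is a limit, $\Theta=\|1\|_\HH^2$, and $P_t1=1$.

We first note that everything can be expressed by geodesic balls. For $Y=\R^N$, the equality of the intrinsic and the extrinsic density is due to Florit-Simon \cite{FS}.

\begin{prop}\label{intrinsic}
A harmonic function $h$ belongs to $\HH$ if and only if $\int_{B_R}h^2d\mu=O(R^m)$, and then $\|h\|^2_\HH=\lim_{R\to\infty}(\omega_mR^m)^{-1}\int_{B_R}h^2d\mu$. In particular
\[
\Theta=\limsup_{R\to\infty}\frac{\mu(B_R)}{\omega_mR^m}.
\]
\end{prop}
\begin{proof}
The geodesic distance from $o$ is $1$-Lipschitz and dominates $d(o,\cdot)$. By Lemma \ref{up} it satisfies (H2) with $\lambda=0$ and $n=m$. Now use Corollary \ref{dich}(ii).
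\end{proof}

For $Y=\R^N$ and $\Theta<\infty$, the space of bounded harmonic functions is known to be finite dimensional \cite{CM2}. The dimension count below is the usual trace argument (cf.\ \cite{Li2}).

\begin{thm}\label{finite}
Assume (H3) and $\Theta<\infty$. Then $\HH$ is the space of bounded harmonic functions. It has a basis of positive functions $h_1,\dots,h_k$ with $\sum_ih_i=1$, such that the numbers
\[
\theta_i:=\lim_{R\to\infty}\frac1{\omega_mR^m}\int_{D_R}h_i^2\,d\mu
\]
satisfy $\theta_i\ge1$ and $\sum_i\theta_i=\Theta$, and
\begin{equation}\label{formula}
\lim_{t\to\infty}(4\pi t)^{m/2}p_t(x,y)=\sum_{i=1}^k\frac{h_i(x)h_i(y)}{\theta_i}.
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] $1/\Theta\le\lim_{t\to\infty}(4\pi t)^{m/2}p_t(x,x)\le1$ for all $x\in M$.
\item[(ii)] The limit \eqref{formula} is identically $1/\Theta$ if and only if all bounded harmonic functions on $M$ are constant.
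\item[(iii)] The ratio $p_t(x,y)/p_t(o,o)$ has a positive limit for all $x,y\in M$.
\end{itemize}
\end{thm}
\begin{proof}
Bounded harmonic functions belong to $\HH$ because $\Theta<\infty$, and the converse is \eqref{mean}. If $e_1,\dots,e_j\in\HH$ are orthonormal, then $\sum_ie_i(y)^2\le K(y,y)\le1$. Averaging over $D_R$ and letting $R\to\infty$ gives $j\le\Theta$. So $k:=\dim\HH$ is finite.

For $h,h'\in\HH$, the function $P_t\min(h,h')$ decreases in $t$ to a bounded harmonic function. This is the greatest lower bound of $h$ and $h'$ in $\HH$, since all elements of $\HH$ are $P_t$-invariant. Thus $\HH$ is a finite dimensional Archimedean vector lattice, and hence order isomorphic to $\R^k$ \cite[II.3]{Sc}. In other words, there is a basis $h_1,\dots,h_k$ such that
\begin{equation}\label{order}
\sum_ic_ih_i\ge0\ \text{ on }M\quad\Longleftrightarrow\quad c_1,\dots,c_k\ge0 .
\end{equation}
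The $h_i$ are positive by the maximum principle. As they are bounded, all coordinates of the function $1$ are positive, and we may normalize so that $\sum_ih_i=1$. For $c<1$, the function $c-h_i$ has a negative coordinate. So $\sup h_i=1$ by \eqref{order}, and $\theta_i\ge1$ by \eqref{mean}.

We claim that the $h_i$ are orthogonal. Let $i\ne j$ and $\varphi:=\min(h_i,h_j)$. Then $0\le h_ih_j\le\varphi\le1$, and $P_t\varphi\downarrow0$ by \eqref{order}. For $s<t$, the function $g_t-P_{t-s}g_s$ is nonnegative by \eqref{cly}. Its integral is $[1]_t^2-[1]_s^2$, because $P_{t-s}1=1$. Therefore
\[
0\le\int h_ih_j\,g_t\,d\mu\le\langle P_{t-s}\varphi,g_s\rangle+\Theta-[1]_s^2 .
\]
Letting $t\to\infty$ and then $s\to\infty$ proves the claim.

It follows that $\sum_i\theta_i=\|1\|^2_\HH=\Theta$, and \eqref{formula} follows from Theorem \ref{main}. The lower bound in (i) comes from $1=(1,K_x)_\HH^2\le\Theta K(x,x)$. Assertion (ii) holds because the functions $K_x$ span $\HH$, and (iii) is Corollary \ref{dich}(i).
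\end{proof}

\begin{remark}
Both bounds in (i) are optimal, even on a single submanifold. The catenoid in $\R^{m+1}$, $m\ge3$, has $\Theta=2$ and can be placed so that the harmonic function $x_{m+1}$ has range $(-1,1)$. Hence $k=2$, $\theta_1=\theta_2=1$ and $h_{1,2}=(1\pm x_{m+1})/2$. This gives
\[
\lim_{t\to\infty}(4\pi t)^{m/2}p_t(x,y)=\frac{1+x_{m+1}y_{m+1}}2 .
\]
\end{remark}

\begin{cor}\label{examples}
We have $K\equiv1/\Theta$ (with $1/\infty:=0$) in each of the following cases:
\begin{itemize}
\item[(i)] $M$ is any complete connected minimal surface in a Cartan--Hadamard manifold.
\item[(ii)] $M\subset\R^{m+1}$ is a smooth area minimizing boundary, for instance an entire minimal graph.
\item[(iii)] $M\subset\mathbb C^N$ is a smooth irreducible affine algebraic variety of complex dimension $l\ge1$. In this case $\lim_{t\to\infty}(4\pi t)^lp_t(x,y)=1/\deg M$.
\end{itemize}
\end{cor}
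\begin{proof}
By Theorem \ref{main}, it suffices to know that every $h\in\HH$ is constant.

(i) We argue as in \cite{Ka}. Let $\chi$ be a cutoff function which equals $1$ on $B_R$, vanishes outside $B_{2R}$ and satisfies $|\nabla\chi|\le1/R$. Since $\int_{B_{2R}}h^2d\mu=O(R^2)$,
\[
\int\chi^2|\nabla h|^2d\mu=-2\int\chi h\,\nabla\chi\cdot\nabla h\,d\mu\le C\Big(\int_{B_{2R}\setminus B_R}\chi^2|\nabla h|^2d\mu\Big)^{1/2}.
\]
Letting $R\to\infty$ shows first that $|\nabla h|\in L^2(\mu)$, and then that $\nabla h=0$.

(ii), (iii) By \eqref{mean}, $h$ is bounded. Bounded harmonic functions are constant in case (ii) by Bombieri and Giusti \cite{BG}, and in case (iii) by Takegoshi \cite{T} (see also \cite{Aff}). The density at infinity of an affine variety equals its degree \cite{Ch}.
\end{proof}

\section{Appendix}\label{App}
\begin{proof}[Proof of Lemma \ref{standard}]
(i) Let $f\in C_0^\infty(M)$. By Lemma \ref{weighted}(iii) and \eqref{compare}, we have $[T_tf]_{1/2}\le C[f]_2$ for $\frac12\le t\le\frac32$. Interior estimates for the equation $\partial_tu=Lu$ then give $|T_1f(x)|\le C[f]_2$, with $C$ uniform for $x$ in a compact set. The first assertion follows by duality. The second follows by approximating $f$ in $L^2(g_2\mu)$ with functions from $C_0^\infty(M)$.

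(ii) We use the following uniqueness theorem \cite[Theorem 11.9]{Gr}. Let $z$ be a smooth solution of the heat equation on $(0,S)\times M$, with $M$ complete and connected. If $z_t\to0$ in $L^2_{loc}$ as $t\to0$, and
\begin{equation}\label{class}
\int_0^S\!\!\int_{B_R}z^2\,d\mu\,dt\le e^{C(1+R^2)}\qquad\text{for all }R>0,
\end{equation}
then $z=0$.

Fix $S>0$ and let $f$ be $\varphi$ or $L\varphi$. Choose $f_j\in C_0^\infty(M)$ with $[f-f_j]_{S+1}\to0$. By Lemma \ref{weighted}(iii) and \eqref{compare}, $T_tf_j\to T_tf$ in $L^2(g_1\mu)$, uniformly for $t\in[0,S]$. Hence $t\mapsto T_tf$ is continuous from $[0,S]$ to $L^2(g_1\mu)$, and in the sense of distributions
\[
(\partial_t-L)T_tf=0,\qquad(\partial_t-L)\int_0^tT_\tau f\,d\tau=f .
\]
It follows that
\[
z_t:=e^{-\lambda t}\Big(T_t\varphi-\varphi-\int_0^tT_\tau L\varphi\,d\tau\Big)
\]
is a distributional solution of the heat equation, and so has a smooth version. It is continuous in $L^2(g_1\mu)$ on $[0,S]$, with $z_0=0$. Since $r\le r(o)+R$ on $B_R$, it satisfies \eqref{class}. Thus $z=0$.
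\end{proof}

\end{document}
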